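\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\bar{\mathcal{D}}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dg}{{\dot\gamma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}

\title{\boldmath Non-abelian $\mathcal{N}=2$ higher-spin vertices and supercurrents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We construct off-shell, manifestly supersymmetric cubic vertices of non-abelian type for massless $4D$, $\mathcal{N}=2$ higher-spin gauge supermultiplets in harmonic superspace. The known superfield vertices with the minimal number of derivatives are generated by gauge-invariant supercurrents and require $s_1\geq s_2+s_3$. We treat the opposite range $s_1<s_2+s_3$ and give one closed formula for all integer spins $s_1\geq s_2>s_3\geq1$ in it. The vertex is the integral of the spin $\mathbf{s_3}$ superfield strength times a Chern--Simons-like bilinear in superconnections of the other two multiplets. We prove its gauge invariance at the cubic order and compute a three-point amplitude, which shows that the vertex is neither trivial nor reducible to abelian ones. Special cases are the $(2s-2)$-derivative supergravity coupling of every multiplet with $s\geq3$ and the $(2s-1)$-derivative coupling of every pair of multiplets with $s\geq 2$ to the vector multiplet. The associated supercurrents are not gauge-invariant and exist below the Berends--Burgers--van Dam bound.}

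\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Cubic interactions of supermultiplets are usually built from conserved supercurrents. The massless $\mathcal{N}=2$ spin $\mathbf{s}$ multiplet, with spins $\{s,\,2\times(s-\frac12),\,s-1\}$, has an off-shell formulation \cite{BIZ1} in harmonic superspace \cite{GIOS}. Zaigraev \cite{Z1} coupled its Mezincescu-type prepotentials $\Psi^-$, $\bar\Psi^-$ to a real \textit{principal supercurrent},
\begin{equation}\label{Noether}
S_{int}=\int d^4x\,d^8\theta\,du\,\Big(\Psi^{-\alpha(s-1)\da(s-2)}\D^+_\alpha+\bar\Psi^{-\alpha(s-2)\da(s-1)}\Db^+_\da\Big)\cJ_{\alpha(s-2)\da(s-2)},
\end{equation}
which obeys\footnote{The sign $\approx$ means equality modulo the free field equations. For $s=2$ the last two conditions in \eqref{principal} read $(\D^+)^2\cJ\approx(\Db^+)^2\cJ\approx0$. The sign $\propto$ always means equality up to a \emph{nonzero} numerical factor.}
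\begin{equation}\label{principal}
\D^{++}\cJ_{\alpha(s-2)\da(s-2)}\approx0,\quad
\D^{+\beta}\cJ_{\beta\alpha(s-3)\da(s-2)}\approx0,\quad
\Db^{+\db}\cJ_{\alpha(s-2)\db\da(s-3)}\approx0 .
\end{equation}
He solved these equations by bilinears in the gauge-invariant strengths $\cW_{\alpha(2s_2-2)}$, $\bar\cW_{\da(2s_2-2)}$. This gave the $(\mathbf{s_1},\mathbf{s_2},\mathbf{s_2})$ vertices with $s_1\geq2s_2$, which extend the Berends--Burgers--van Dam interactions \cite{BBvD}. He later analyzed their structure \cite{Z2} and generalized them to three different spins with $s_1\geq s_2+s_3$ \cite{Z3}. This exhausts the abelian vertices with the minimal number of derivatives.

The inequality on the spins is a limitation of gauge-invariant currents. For $s_1\geq s_2\geq s_3$, covariant bosonic vertices in four dimensions have either $s_1+s_2+s_3$ or $s_1+s_2-s_3$ derivatives \cite{M1,CJM}. The second vertex also exists for $s_1<s_2+s_3$, where it is non-abelian. Khabarov and Zinoviev \cite{KZ1} brought it to the schematic form
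\begin{equation}\label{bos}
\mathcal{L}\sim\mathcal{R}_{(3)}\wedge\Omega_{(1)}\wedge\Omega_{(2)},
\end{equation}
with one linearized curvature and two frame-like connections. This class contains the $(2s-2)$-derivative gravitational vertex $(s,s,2)$, the flat limit \cite{Zin,BLS} of the Fradkin--Vasiliev coupling \cite{FV}.

Supersymmetric non-abelian vertices are known in the light-cone gauge \cite{M2,M3} and, for $\mathcal{N}=1$, in components with on-shell supersymmetry \cite{KZ2,BKTW}. Off-shell superfield results cover couplings to matter (e.g., \cite{BIZ2,BIZ3}), abelian vertices \cite{BGK,Z1,Z2,Z3} and vertices built from three strengths \cite{GK,Z4}. To our knowledge, no non-abelian superfield vertex of massless higher-spin Poincar\'e supermultiplets has been constructed; see the survey in \cite{Z2}, where they are called type III.

In this article we construct such vertices for all integer spins with
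\begin{equation}\label{range}
s_1\geq s_2>s_3\geq1,\qquad s_1<s_2+s_3 .
\end{equation}
The result is formula \eqref{vertex}, a superfield counterpart of \eqref{bos}. Its ingredients are higher-spin superconnections whose gauge parameters obey a weakened analyticity condition. Two earlier ideas guided us here: the half-analytic superfields of linearized $\mathcal{N}=2$ supergravity \cite{IZ}, and the harmonic Chern--Simons action for self-dual super Yang--Mills theory \cite{Sok}.

\section{Free $\mathcal{N}=2$ higher-spin multiplets in index-free notation}\label{sec2}

The covariant derivatives obey
\begin{equation}
\begin{gathered}
{}[\D^{\pm\pm},\D^\mp_\alpha]=\D^\pm_\alpha,\qquad[\D^{\pm\pm},\Db^\mp_\da]=\Db^\pm_\da,\qquad[\D^{++},\D^{--}]=\D^0,\\
\{\D^-_\alpha,\Db^+_\da\}=-\{\D^+_\alpha,\Db^-_\da\}=p_{\alpha\da}:=4i\partial_{\alpha\da}.
\end{gathered}
\end{equation}
All other pairs of spinor derivatives anticommute. We often use the fact that a superfield of negative harmonic charge annihilated by $\D^{++}$ vanishes \cite{GIOS}.

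We contract symmetrized indices with commuting spinors $y^\alpha$, $\bar y^\da$. A tensor $f_{\alpha(m)\da(\ell)}$ then becomes a polynomial of degree $(m,\ell)$. We set $\partial_\alpha=\partial/\partial y^\alpha$, $y_\alpha=\epsilon_{\alpha\beta}y^\beta$, $\epsilon_{12}=\epsilon^{12}=1$ and $X\cdot Y=\epsilon^{\alpha\beta}X_\alpha Y_\beta$, and likewise for dotted indices. In particular, $y\cdot X=y^\alpha X_\alpha$. Define
\begin{equation}
\begin{gathered}
d^\pm=y^\alpha\D^\pm_\alpha,\qquad c^\pm=\D^\pm\!\cdot\partial,\qquad
\bar d^\pm=\bar y^\da\Db^\pm_\da,\qquad\bar c^\pm=\Db^\pm\!\cdot\bar\partial,\\
P_\da=\epsilon^{\alpha\beta}p_{\alpha\da}\partial_\beta,\qquad T=\bar y^\da P_\da,\qquad
\bar T=y^\alpha\epsilon^{\da\db}p_{\alpha\da}\bar\partial_\db,\\
\Delta=\D^+_1\D^+_2,\qquad\bar\Delta=\Db^+_{\dot1}\Db^+_{\dot2},\qquad
\bar\Delta^0=\Db^-\!\cdot\Db^+,\qquad\bar\Delta^{--}=\Db^-_{\dot1}\Db^-_{\dot2}.
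\end{gathered}
\end{equation}
The operators $c^\pm$ are nilpotent, anticommute with each other and commute with $P_\da$. Furthermore,
\begin{equation}\label{comm}
\begin{gathered}
{}[c^\pm,y_\alpha]=\D^\pm_\alpha,\qquad[P_\da,y_\alpha]=p_{\alpha\da},\qquad
\{c^-,\Db^+_\da\}=-\{c^+,\Db^-_\da\}=P_\da,\\
[\D^{--},\bar\Delta]=\bar\Delta^0,\qquad[\D^{--},\bar\Delta^0]=2\bar\Delta^{--},\qquad[\D^{++},\bar\Delta^0]=2\bar\Delta .
\end{gathered}
\end{equation}
For $f$ of degree $m$ in $y$ we write $f':=c^+f/(m+1)$. Two-component algebra gives
\begin{equation}\label{dec}
\D^+_\alpha f=\frac{\partial_\alpha d^+f}{m+1}+y_\alpha f',\qquad
\D^+_\alpha c^+f=-\Delta\,\partial_\alpha f,\qquad c^+d^+f=(m+2)\Delta f .
\end{equation}
Therefore
\begin{equation}\label{closed}
d^+f=0\quad\Rightarrow\quad\D^+_\alpha f=y_\alpha f',\qquad\Delta f=0,\qquad\D^+_\alpha f'=0 .
\end{equation}
The condition $d^+f=0$ is the weakened analyticity mentioned above. It is preserved under multiplication of polynomials in $y$, because $d^+$ is a derivation.

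\medskip

Consider the \textit{spin $\mathbf{s}\geq2$ multiplet} of \cite{BIZ1} and put $\nu=s-1$. Its four analytic prepotentials combine into supersymmetry-covariant superfields
\[
G^{++},\qquad G_5^{++},\qquad G^{+++},\qquad\bar G^{+++}
\]
of degrees $(\nu,\nu)$, $(\nu-1,\nu-1)$, $(\nu,\nu-1)$, $(\nu-1,\nu)$. Their gauge variations are $\D^{++}\Lambda$, $\D^{++}\Lambda_5$, $\D^{++}\lambda^+$, $\D^{++}\bar\lambda^+$. The fermionic parameters $\lambda^+,\bar\lambda^+$ are analytic, and the bosonic ones are linear in $\theta^-,\bar\theta^-$; see eqs.~(2.12)--(2.14) of \cite{Z2}. After constant rescalings of the four superfields,
\begin{equation}\label{constr}
\D^+_\alpha\Lambda=y_\alpha\bar\lambda^+,\qquad\Db^+_\da\Lambda=\bar y_\da\lambda^+,\qquad
\Db^+_\da\Lambda_5=\bar\partial_\da\bar\lambda^+,\qquad\D^+_\alpha\Lambda_5=\sigma\,\partial_\alpha\lambda^+ .
\end{equation}
The value of the constant $\sigma\neq0$ will not be needed. It follows that
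\begin{equation}\label{constr2}
c^+\Lambda=s\bar\lambda^+,\qquad c^+\Lambda_5=0,\qquad\bar d^+\Lambda_5=\nu\bar\lambda^+,\qquad\bar\Delta\Lambda_5=0 .
\end{equation}
The four potentials obey the same relations as their parameters. Hence any identity derived from \eqref{constr} survives the replacement of the parameters by the potentials, which we denote by $\Lambda\to G^{++}$.

The negatively charged potentials are the unique solutions of
\begin{equation}
\D^{++}G^{--}=\D^{--}G^{++},\qquad\D^{++}G_5^{--}=\D^{--}G_5^{++},
\end{equation}
and transform as $\delta G^{--}=\D^{--}\Lambda$, $\delta G_5^{--}=\D^{--}\Lambda_5$. In terms of
\begin{equation}
w:=\bar\Delta G_5^{--},\qquad\bar w:=\Delta G_5^{--},
\end{equation}
the free field equations \cite{BIZ3,Z1} are
\begin{equation}\label{eom}
E:=d^+w-\Delta\bar c^+G^{--}\approx0,\qquad
\bar E:=\bar d^+\bar w-\sigma\bar\Delta c^+G^{--}\approx0 .
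\end{equation}
Gauge invariance fixes the relative coefficients in our normalization: $d^+w$ and $\Delta\bar c^+G^{--}$ both vary by $\bar T\bar\lambda^+$, while $\bar d^+\bar w$ and $\sigma\bar\Delta c^+G^{--}$ both vary by $-\sigma T\lambda^+$.

The superfield strength of \cite{Z1} has degree $(2s-2,0)$. Up to normalization it is
\begin{equation}\label{Wdef}
\cW=\bar\Delta\mathcal{H}^{--},\qquad\D^{++}\mathcal{H}^{--}=\D^{--}\mathcal{H}^{++},\qquad
\mathcal{H}^{++}=\bar T^{\nu-1}\big(\bar TG^{++}-\nu\,d^-G^{+++}\big),
\end{equation}
where the relative coefficient is the one for which $\Db^+_\da\mathcal{H}^{++}=0$. We use the following known properties of $\cW$ (section 2 of \cite{Z1} and section 2.3 of \cite{Z2}):
\begin{equation}\label{Wprop}
\delta\cW=0,\qquad\Db^\pm_\da\cW=0,\qquad\D^{\pm\pm}\cW=0,\qquad\D^{+\beta}\cW_{\beta\alpha(2s-3)}\approx0 .
\end{equation}
The last relation implies $\Delta\cW\approx0$. For the \textit{vector multiplet}, $s=1$, the strength is $\cW=\bar\Delta V^{--}$. The first three relations in \eqref{Wprop} still hold, and $\Delta\cW\approx0$ is the field equation \cite{GIOS}.

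\section{$\mathcal{N}=2$ higher-spin superconnections}\label{sec3}

Fix $s\geq2$ and an integer $q$ with $0\leq q\leq s-2$. We shall build three superfields $\cV^{++}$, $\cA^-_\da$, $\cB^{--}$ of degree $(s-2-q,\,s-2+q)$, which replace the connections $\Omega$ in \eqref{bos}.

The starting point is the spinor superfield
\begin{equation}\label{A0}
A^-_\da:=\Db^+_\da G_5^{--}-\frac1\nu\,\bar\partial_\da c^+G^{--}.
\end{equation}
By \eqref{constr} and \eqref{constr2},
\begin{equation}\label{dA0}
\delta A^-_\da=\bar\partial_\da N^--\Db^-_\da\Lambda_5,\qquad
N^-:=\frac1\nu\big(c^-\Lambda-\D^{--}\bar\lambda^+\big).
\end{equation}
Both $d^+c^-\Lambda$ and $d^+\D^{--}\bar\lambda^+$ equal $-d^-\bar\lambda^+$, so $d^+N^-=0$.

To reach $q>0$ we have to convert undotted indices into dotted ones. The operator $P_\da$ does this, but it spoils the condition $d^+f=0$. We therefore modify it:
\begin{equation}\label{Pdef}
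\mathbb{P}_\da f:=P_\da f+\Db^-_\da f',\qquad\mathbb{T}:=\bar y^\da\mathbb{P}_\da .
\end{equation}
These operators commute with $\Db^+_\da$. From \eqref{comm} and $c^+f'=0$ one finds $(\mathbb{P}_\da f)'=P_\da f'$. By induction, the $\mathbb{P}_\da$ commute with each other, and for every homogeneous polynomial $R$
\begin{equation}\label{lift}
R(\mathbb{P})f=R(P)f+\frac{\partial R}{\partial P_\dg}\,\Db^-_\dg f' .
\end{equation}
If $d^+f=0$, then \eqref{closed} gives $\D^+_\alpha\mathbb{P}_\da f=P_\da(y_\alpha f')-p_{\alpha\da}f'=y_\alpha P_\da f'$. Thus
\begin{equation}\label{pres}
d^+f=0\quad\Rightarrow\quad d^+\mathbb{P}_\da f=0 .
\end{equation}
This is a differential consequence, so it also holds for weak equalities.

We shall use the matrix polynomial
\begin{equation}\label{Rdef}
R_\da{}^\db(P)=\kappa\Big[(s-q)\,T^q\,\delta_\da^\db+q\,T^{q-1}P_\da\,\bar y^\db\Big],\qquad
\kappa=\frac{\nu}{s(\nu-q)},
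\end{equation}
which is the unit matrix for $q=0$. Since $c^+\Lambda_5=0$, we have $(\Db^-_\db\Lambda_5)'=-P_\db\Lambda_5/\nu$. For $q\geq1$, formula \eqref{lift} then yields
\begin{align*}
\mathbb{T}^q\,\Db^-_\da\Lambda_5&=T^q\Db^-_\da\Lambda_5-\frac q\nu\,T^{q-1}P_\da\bar d^-\Lambda_5,\\
\mathbb{T}^{q-1}\mathbb{P}_\da\,\bar d^-\Lambda_5&=-\frac1\nu\,T^q\Db^-_\da\Lambda_5+\frac{s-q}{\nu}\,T^{q-1}P_\da\bar d^-\Lambda_5 .
\end{align*}
In the combination \eqref{Rdef} the terms with $\bar d^-$ cancel, and
\begin{equation}\label{inter}
R_\da{}^\db(\mathbb{P})\,\Db^-_\db\Lambda_5=\Db^-_\da T^q\Lambda_5 .
\end{equation}

We now define the \textit{level $q$ superconnections}:
\begin{equation}\label{conn}
\begin{aligned}
\cV^{++}&=T^qG_5^{++},\\
\cA^-_\da&=R_\da{}^\db(\mathbb{P})\,A^-_\db,\\
\cB^{--}&=T^q\Big(\bar\Delta^0+\tfrac12\bar\Delta\D^{--}\Big)G_5^{--}-\Db^-\!\cdot\cA^- .
\end{aligned}
\end{equation}
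Acting with $(\D^{--})^2$ on $\bar\Delta\Lambda_5=0$ gives
\begin{equation}\label{tid}
\Big(\bar\Delta^0+\tfrac12\bar\Delta\D^{--}\Big)\D^{--}\Lambda_5=-\bar\Delta^{--}\Lambda_5 .
\end{equation}
Together with \eqref{dA0} and \eqref{inter}, this determines the gauge transformations:
\begin{equation}\label{gauge}
\delta\cV^{++}=\D^{++}Z,\qquad\delta\cA^-_\da=\psi^-_\da-\Db^-_\da Z,\qquad
\delta\cB^{--}=\bar\Delta^{--}Z-\Db^-\!\cdot\psi^-,
\end{equation}
where $Z=T^q\Lambda_5$ and $\psi^-_\da=R_\da{}^\db(\mathbb{P})\bar\partial_\db N^-$. These parameters satisfy
\begin{equation}\label{param}
d^+\psi^-_\da=0,\qquad\Db^+_\da\,d^+Z=0 .
\end{equation}
The first relation follows from \eqref{pres}. The second holds because $d^+Z=\sigma y^\alpha T^q\partial_\alpha\lambda^+$ is analytic.

\section{Superconnections: on-shell equations}\label{sec4}

The gauge variation of the vertex will contain the combinations
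\begin{equation}\label{UF}
\cU^+_\da:=\D^{++}\cA^-_\da+\Db^-_\da\cV^{++},\qquad
\cF:=\D^{++}\cB^{--}+\Db^-\!\cdot\D^{++}\cA^-+\bar\Delta^{--}\cV^{++}.
\end{equation}
We claim that, for all $s\geq2$ and $0\leq q\leq s-2$,
\begin{equation}\label{key}
\bar\Delta\cF=0,\qquad d^+\cU^+_\da\approx0,\qquad d^+\cF\approx0 .
\end{equation}
We prove the three relations in turn. The $q=0$ values of $\cU^+_\da$ and $\cF$ are denoted by $U^+_\da$ and $F$.

\medskip
\textit{The first relation.} Using \eqref{comm}, $\D^0G_5^{--}=-2G_5^{--}$ and \eqref{tid} with $\Lambda\to G^{++}$, we find
\[
\D^{++}\Big(\bar\Delta^0+\tfrac12\bar\Delta\D^{--}\Big)G_5^{--}=w-\bar\Delta^{--}G_5^{++}.
\]
Substitution into \eqref{UF} gives
\begin{equation}\label{Fsimple}
\cF=T^qw-\Db^+\!\cdot\cA^- .
\end{equation}
Both terms are annihilated by $\bar\Delta$.

\medskip
\textit{The second relation.} By \eqref{A0}, $\D^{++}A^-_\da$ is obtained from $\delta A^-_\da$ by $\Lambda\to G^{++}$. Hence $U^+_\da$ is obtained in the same way from $\bar\partial_\da N^-$, and $d^+U^+_\da=0$ off shell. For general $q$, we use \eqref{lift} and the $\Lambda\to G^{++}$ version of \eqref{inter}:
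\begin{equation}
\cU^+_\da=R_\da{}^\db(\mathbb{P})\,U^+_\db+\frac{\partial R_\da{}^\db}{\partial P_\dg}\,\Db^+_\dg(A^-_\db)',\qquad
\Db^+_\dg(A^-_\db)'=-\epsilon_{\dg\db}\,w' .
\end{equation}
The first term is annihilated by $d^+$ according to \eqref{pres}. For the second, \eqref{dec} gives $c^+E=s\Delta w$ and $\D^+_\alpha w'=-\partial_\alpha\Delta w/\nu\approx0$. Thus $d^+\cU^+_\da\approx0$.

\medskip
\textit{The third relation.} Put $\Theta_\da:=\Db^+_\da c^+G^{--}$, so that $c^+\Theta_\da=0$. Then
\begin{equation}\label{DA}
\Db^+_\dg A^-_\db=\epsilon_{\dg\db}\,w-\frac1\nu\bar\partial_\db\Theta_\dg,\qquad
F=-w+\frac1\nu\,\bar c^+c^+G^{--}.
\end{equation}
Since $d^+c^+G^{--}=-\nu\Delta G^{--}$, we obtain $d^+F=-E$. This settles $q=0$. For $q\geq1$ we insert \eqref{Rdef} and \eqref{DA} into \eqref{Fsimple}, using $\Db^+\!\cdot A^-=w-F$ and $\bar y^\db\Db^+_\dg A^-_\db=\bar y_\dg w-\Theta_\dg$:
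\begin{equation}\label{Fq}
\cF=T^qw-\kappa\Big[s\,\mathbb{T}^qw-(s-q)\,\mathbb{T}^qF+q\,T^{q-1}P\cdot\Theta\Big].
\end{equation}

To evaluate $P\cdot\Theta$ we need two off-shell identities,
\begin{equation}\label{bianchi}
c^-\bar w=0,\qquad\D^{--}c^+\bar d^+G_5^{--}-TG_5^{--}-\frac\nu s\,c^+c^-G^{--}=0 .
\end{equation}
Their left-hand sides have negative charge, so it is enough to check that $\D^{++}$ annihilates them. For the first one, $\D^{++}c^-\bar w=c^+\bar w-\sigma c^-c^-G^{+++}=0$. For the second one, this follows from
\[
\D^{++}c^+\bar d^+G_5^{--}=TG_5^{++}-\nu\,c^-\bar G^{+++},\qquad
\D^{++}c^+c^-G^{--}=-s\,\D^{--}c^-\bar G^{+++},
\]
which are consequences of \eqref{constr2}.

Now apply $\bar\Delta$ to the second identity in \eqref{bianchi}. We have $\Db^+_\dg c^+\bar d^+G_5^{--}=-\bar y_\dg c^+w$, so the first term gives $-\bar\Delta^0c^+\bar d^+G_5^{--}=-\bar d^-c^+w$. Hence
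\begin{equation}
\bar\Delta c^-c^+G^{--}=\frac s\nu\,Tw+s\,\bar d^-w' .
\end{equation}
Next apply $c^-$ to $\bar E$. With $[c^-,\bar\Delta]=P\cdot\Db^+$ and $c^-\bar d^+\bar w=T\bar w$, the result is
\begin{equation}\label{PTheta}
P\cdot\Theta=\sigma^{-1}\big(T\bar w-c^-\bar E\big)-\frac s\nu\,Tw-s\,\bar d^-w' .
\end{equation}
Finally, substitute \eqref{PTheta} and $\mathbb{T}^qw=T^qw+qT^{q-1}\bar d^-w'$ into \eqref{Fq}. The terms with $\bar d^-w'$ cancel. So do the terms with $T^qw$, because $\kappa s(1-q/\nu)=1$. We are left with
\begin{equation}
\cF=\kappa\Big[(s-q)\,\mathbb{T}^qF-q\sigma^{-1}T^q\bar w+q\sigma^{-1}T^{q-1}c^-\bar E\Big].
\end{equation}
Here $d^+\mathbb{T}^qF\approx0$ by \eqref{pres}, $\D^+_\alpha\bar w=0$ identically, and $\bar E\approx0$. This completes the proof of \eqref{key}.

\section{Non-abelian cubic vertices}\label{sec5}

Take three multiplets with spins in the range \eqref{range}. For the first two we use the superconnections \eqref{conn} of levels
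\begin{equation}\label{levels}
q_1=s_2-s_3-1,\qquad q_2=s_1-s_3-1 .
\end{equation}
For ordered spins, the conditions $0\leq q_i\leq s_i-2$ are equivalent to \eqref{range}. The superconnections have degrees $(m_1,\ell)$ and $(m_2,\ell)$, where
\begin{equation}
m_1=s_3-1+s_1-s_2,\qquad m_2=s_3-1-s_1+s_2,\qquad\ell=s_1+s_2-s_3-3 .
\end{equation}
Let $f\circ g:=f^{\da(\ell)}(y)\,g_{\da(\ell)}(y)$ denote the contraction of the $\ell$ dotted indices, with the polynomials in $y$ multiplied. The bilinear
\begin{equation}\label{Y}
\cY=\epsilon^{\da\db}\cA^-_{(1)\da}\circ\D^{++}\cA^-_{(2)\db}+\cB^{--}_{(1)}\circ\cV^{++}_{(2)}-\cV^{++}_{(1)}\circ\cB^{--}_{(2)}
\end{equation}
has zero harmonic charge and degree $m_1+m_2=2s_3-2$ in $y$. The vertex is
\begin{equation}\label{vertex}
\boxed{\;S_{int}=g\,S+\text{c.c.},\qquad S=\int d^4x\,d^8\theta\,du\;\cW_{(3)}^{\alpha(2s_3-2)}\,\cY_{\alpha(2s_3-2)}\;}
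\end{equation}
with an arbitrary complex coupling $g$.

This is a full superspace integral of covariant superfields, so it is invariant under rigid $\mathcal{N}=2$ supersymmetry off shell. Like the free action, it is local in space-time. If the bosonic gauge fields are assigned dimension zero, then $G^{\pm\pm}$ and $G_5^{\pm\pm}$ have dimension $-1$. The component Lagrangian therefore has dimension $4+(s_3-1)+(q_1+q_2-1)=s_1+s_2-s_3$. This is the minimal number of derivatives for an $(s_1,s_2,s_3)$ vertex.

Consistency at the cubic order means that $\delta S\approx0$ under the linearized gauge transformations. The variation is then cancelled by a first-order correction to these transformations in the free action. We first establish a vanishing criterion. For any neutral superfield $X$ of degree $(2s_3-2,0)$,
\begin{equation}\label{crit}
d^+\bar\Delta X\approx0\quad\Rightarrow\quad\int d^4x\,d^8\theta\,du\;\cW_{(3)}^{\alpha(2s_3-2)}X_{\alpha(2s_3-2)}\approx0 .
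\end{equation}
Indeed, the Grassmann measure contains the factor $\Delta\bar\Delta$. By chirality of $\cW_{(3)}$, the operator $\bar\Delta$ acts only on $X$ and produces $f=\bar\Delta X$. When $\Delta$ acts on the product of $\cW_{(3)}$ and $f$, the terms with $\Delta\cW_{(3)}$ and $\Delta f$ vanish weakly, by \eqref{Wprop} and \eqref{closed}. In the cross term we use $\D^+_\beta f\approx y_\beta f'$. For $s_3\geq2$ it becomes a multiple of $f'^{\,\alpha(2s_3-3)}\D^{+\beta}\cW_{(3)\beta\alpha(2s_3-3)}\approx0$. For $s_3=1$ it is absent, since $f'=0$. This proves \eqref{crit}.

The vertex is exactly invariant under the gauge transformations of the third multiplet. For the first multiplet, \eqref{gauge} gives
\begin{equation}
\begin{split}
\delta_1\cY={}&\epsilon^{\da\db}\big(\psi^-_{(1)\da}-\Db^-_\da Z_{(1)}\big)\circ\D^{++}\cA^-_{(2)\db}\\
&+\big(\bar\Delta^{--}Z_{(1)}-\Db^-\!\cdot\psi^-_{(1)}\big)\circ\cV^{++}_{(2)}-\D^{++}Z_{(1)}\circ\cB^{--}_{(2)} .
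\end{split}
\end{equation}
The operators $\Db^-_\da$ and $\D^{++}$ annihilate $\cW_{(3)}$, so we may integrate them by parts. This replaces $\delta_1\cY$ by
\begin{equation}
X=\epsilon^{\da\db}\psi^-_{(1)\da}\circ\cU^+_{(2)\db}+Z_{(1)}\circ\cF_{(2)},
\end{equation}
with exactly the combinations \eqref{UF}. From \eqref{param} and \eqref{key},
\begin{equation}
d^+\bar\Delta X\approx\bar\Delta\big(d^+Z_{(1)}\circ\cF_{(2)}\big)=d^+Z_{(1)}\circ\bar\Delta\cF_{(2)}=0 .
\end{equation}
Thus $\delta_1S\approx0$ by \eqref{crit}. Up to a total $\D^{++}$ derivative, interchanging the labels in \eqref{Y} gives
\begin{equation}\label{sym}
\cY\big|_{1\leftrightarrow2}=(-1)^{\ell+1}\,\cY .
\end{equation}
The argument above did not use the ordering of $s_1$ and $s_2$, so $\delta_2S\approx0$ as well. Hence \eqref{vertex} is a consistent cubic vertex throughout the range \eqref{range}.

\section{Non-triviality of the vertices}\label{sec6}

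A vertex that can be removed by a local field redefinition vanishes on any three plane-wave solutions whose complex momenta add up to zero. We now exhibit solutions on which \eqref{vertex} does not vanish.

We work in the analytic basis, where $\D^+_\alpha=\partial/\partial\theta^{-\alpha}$, $\Db^+_\da=\partial/\partial\bar\theta^{-\da}$ and
\[
\D^-_\alpha=-\frac{\partial}{\partial\theta^{+\alpha}}+\bar\theta^{-\da}p_{\alpha\da},\qquad
\Db^-_\da=-\frac{\partial}{\partial\bar\theta^{+\da}}-\theta^{-\alpha}p_{\alpha\da}.
\]
Let $e$ be the plane wave with $p_{\alpha\da}e=k_\alpha\tilde k_\da e$, and let $\mu_\alpha$ be a reference spinor. We write $(\mu y)=\mu_\alpha y^\alpha$, $(\theta\mu)=\theta^\alpha\mu_\alpha$, $\langle k\mu\rangle=k\cdot\mu$, and
\[
\vartheta=(\theta^+k)(\theta^-k),\qquad\bar\vartheta=(\bar\theta^+\tilde k)(\bar\theta^-\tilde k).
\]
Note that $\D^{++}(\bar\vartheta e)=0$. Consider the configuration
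\begin{equation}\label{wave}
G^{\pm\pm}=\frac{(\mu y)^\nu(\tilde k\bar y)^\nu}{\langle k\mu\rangle^s}\,v^{\pm\pm},\qquad
v^{++}=(\theta^+\mu)(\bar\theta^+\tilde k)\,e,\qquad\D^{++}v^{--}=\D^{--}v^{++},
\end{equation}
with all other potentials equal to zero. Its only component is a Fronsdal field of helicity $+s$ with the standard polarization.

Analyticity of $v^{++}$ gives $\D^{++}\D^+_\alpha v^{--}=-\D^-_\alpha v^{++}$, and similarly for dotted derivatives. Direct differentiation gives
\[
(\Db^-\!\cdot\tilde k)\,v^{++}=0,\qquad(\D^-\!\cdot\mu)\,v^{++}=\langle k\mu\rangle(\bar\theta^-\tilde k)\,v^{++}.
\]
Since $\D^{++}$ has no kernel at charge $-1$, it follows that
\begin{equation}\label{vminus}
(\Db^+\!\cdot\tilde k)\,v^{--}=0,\qquad(\D^+\!\cdot\mu)\,v^{--}\propto\langle k\mu\rangle(\theta^-\mu)\,\bar\vartheta\,e .
\end{equation}
The first relation gives $\bar c^+G^{--}=0$. The second expression is linear in $\bar\theta^-$, which gives $\bar\Delta c^+G^{--}=0$. So \eqref{wave} solves the field equations \eqref{eom}.

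On this solution $\cV^{++}=0$. Moreover $c^+A^-_\da=0$, so $\mathbb{P}_\da$ reduces to $P_\da$ in \eqref{conn}. Both $P_\da$ and $A^-_\da$ are proportional to $\tilde k_\da$, and therefore $\cA^-_\da=\kappa s\,T^qA^-_\da$. With $m=s-2-q$ this is
\begin{equation}\label{Awave}
\cA^-_\da\propto\tilde k_\da\,(\tilde k\bar y)^{s-2+q}\,\frac{(\mu y)^m}{\langle k\mu\rangle^{m+1}}\,(\theta^-\mu)\,\bar\vartheta\,e .
\end{equation}
The wave of helicity $-s$ is obtained from \eqref{wave} by exchanging dotted and undotted spinors. For it, \eqref{Wdef} and the mirror image of \eqref{vminus} give
\begin{equation}\label{Wwave}
\cW\propto(ky)^{2s-2}\,\vartheta\,e,\qquad\bar\cW=0 .
\end{equation}
This also holds for $s=1$, with $V^{\pm\pm}$ in place of $G^{\pm\pm}$.

Now take helicities $(+s_1,+s_2,-s_3)$, with the same $\mu$ for the first two waves. Choose $k_1,k_2,k_3$ parallel and $[ij]:=\tilde k_i\cdot\tilde k_j\neq0$. The conjugate term in \eqref{vertex} vanishes, and only the first term of \eqref{Y} contributes. The index contractions give $[12]^{\ell+1}\langle3\mu\rangle^{2s_3-2}$, and the Grassmann integral is
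\[
\int d^8\theta\;\vartheta_3\,(\theta^+\mu)(\theta^-\mu)\,\bar\vartheta_1\bar\vartheta_2\propto\langle3\mu\rangle^2[12]^2 .
\]
Momentum conservation gives $\langle3\mu\rangle/\langle1\mu\rangle=[12]/[23]$ and $\langle3\mu\rangle/\langle2\mu\rangle=[12]/[31]$. The amplitude is therefore
\begin{equation}\label{amp}
\mathcal{M}\propto g\,\frac{[12]^{s_1+s_2-s_3}\langle3\mu\rangle^{2s_3}}{\langle1\mu\rangle^{m_1+1}\langle2\mu\rangle^{m_2+1}}
=g\,\frac{[12]^{s_1+s_2+s_3}}{[23]^{s_1-s_2+s_3}\,[31]^{s_2-s_1+s_3}} .
\end{equation}
The reference spinor has dropped out, as gauge invariance requires. This is the amplitude of the bosonic vertex with $s_1+s_2-s_3$ derivatives \cite{CJM}. It is nonzero for every $g\neq0$, so \eqref{vertex} contains two independent non-trivial real vertices.

If $s_1=s_2$, the sign in \eqref{sym} is $(-1)^{s_3}$. For even $s_3$ the first two multiplets may then be identified, and the two contributions to \eqref{amp} add up. For odd $s_3$ the vertex is antisymmetric and needs two distinct multiplets.

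The amplitude also shows that \eqref{vertex} is not equivalent to any sum of abelian vertices, that is, of terms in which at least two multiplets enter through $\cW$ and $\bar\cW$. Put $k_1=z_1k_3$, $k_2=z_2k_3$ and $\tilde k_3=-z_1\tilde k_1-z_2\tilde k_2$, and take $\tilde k_2$ as the reference spinor of the third wave. Then
\begin{equation}\label{poles}
\mathcal{M}\propto g\,[12]^{s_1+s_2-s_3}\,z_1^{-m_1-1}z_2^{-m_2-1},\qquad m_1,m_2\geq0 .
\end{equation}
The momenta are polynomial in $z_1,z_2$, and so are the strengths, by \eqref{Wwave} and its mirror image. The polarization of each wave has a pole in only one of the two variables. An abelian vertex thus gives a Laurent polynomial with negative powers of at most one variable. No sum of such terms reproduces \eqref{poles}.

\section{Gauge non-invariant higher-spin supercurrents}\label{sec7}

For $s_3\geq2$ the vertex can be put in the form \eqref{Noether} with respect to the multiplet of lowest spin. In this section $s=s_3$. With a suitable normalization of the Mezincescu-type prepotentials, their relation to the covariant potentials \cite{Z1} is
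\begin{equation}
G^{++}=\Delta\bar d^+\Psi^-+\bar\Delta d^+\bar\Psi^-,\qquad G^{+++}=\Delta\bar\Delta\Psi^- .
\end{equation}
Using $[\bar T,\bar d^+]=[d^-,\bar\Delta]$ and $\bar T^\nu\Psi^-=0$ in \eqref{Wdef}, we find
\[
\mathcal{H}^{++}=\bar\Delta\,\bar T^{\nu-1}\big(\bar Td^+\bar\Psi^--\nu\,d^-\Delta\Psi^-\big).
\]
Since $\cW$ is harmonic-independent, integration by parts with \eqref{comm} gives $\cW=\int du\,\bar\Delta^{--}\mathcal{H}^{++}$. Put $\Db^4:=\bar\Delta^{--}\bar\Delta$. The relations $d^+c^+\Psi^-=-\nu\Delta\Psi^-$ and $\Db^4d^-d^+\bar c^+=-\Db^4\bar Td^+$ then lead to
\begin{equation}\label{WH}
\cW=\Db^4\,\bar T^{s-2}d^-d^+H,\qquad H=\int du\,\big(c^+\Psi^--\bar c^+\bar\Psi^-\big).
\end{equation}
This has the form of the superconformal strength of \cite{KR}. Up to a factor, $H$ is the only combination of the two divergences that is invariant under the pre-gauge transformation $\delta\Psi^-=\bar c^+B^{--}$, $\delta\bar\Psi^-=-c^+B^{--}$. It is therefore the combination that multiplies $\cJ$ in \eqref{Noether}.

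Substituting \eqref{WH} into \eqref{vertex} and integrating by parts, we obtain \eqref{Noether} with the principal supercurrent
\begin{equation}\label{J}
\cJ=g'\,T^{s_3-2}c^+c^-\mathcal{X}+\text{c.c.},\qquad\mathcal{X}=\Db^4\int du\,\cY,\qquad g'\propto g .
\end{equation}
It satisfies \eqref{principal} identically. Indeed, $c^+c^-$ and $\mathcal{X}$ are harmonic-independent, and $(c^+)^2=0$. The dotted divergence vanishes because $\Db^+_\da c^+c^-\mathcal{X}=-c^+P_\da\mathcal{X}$ and $P\cdot P=0$. For $s_3=2$ the same formula gives $\bar\Delta c^+c^-\mathcal{X}=0$, while $\Delta c^+=0$. The coupling is nevertheless non-trivial, by section \ref{sec6}. In particular, two spin $\mathbf{s_2}$ multiplets carry a principal supercurrent of every spin $2\leq s<s_2$ that defines a consistent non-trivial vertex.

The supercurrents of the other two multiplets are the variational derivatives of \eqref{vertex} with respect to $\Psi^-_{(1)}$ and $\Psi^-_{(2)}$. Each is bilinear in a strength of the third multiplet and in the potentials of the remaining one. Their on-shell conservation is the statement $\delta_{1,2}S\approx0$ proved in section \ref{sec5}. By \eqref{poles}, none of these supercurrents can be replaced by one built from strengths alone, so there is no conflict with the bounds of \cite{Z1,Z3}. Bosonic currents that are not gauge-invariant were studied in \cite{SV}.

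\section{Discussion}

We have shown that, for all integer spins $s_1\geq s_2>s_3\geq1$ with $s_1<s_2+s_3$, the functional
\begin{equation}
\begin{split}
S_{int}=g\int d^4x\,d^8\theta\,du\;\cW_{(3)}^{\alpha(2s_3-2)}\Big[&\,\epsilon^{\da\db}\cA^-_{(1)\da}\circ\D^{++}\cA^-_{(2)\db}\\
&+\cB^{--}_{(1)}\circ\cV^{++}_{(2)}-\cV^{++}_{(1)}\circ\cB^{--}_{(2)}\Big]_{\alpha(2s_3-2)}+\text{c.c.}
\end{split}
\end{equation}
is a consistent and non-trivial $\mathcal{N}=2$ cubic vertex with $s_1+s_2-s_3$ derivatives. The superconnections are given by \eqref{conn} at the levels \eqref{levels}. Together with the abelian vertices of \cite{Z3}, this provides a manifestly supersymmetric minimal vertex for \emph{every} triple of integer-spin gauge multiplets whose lowest spin occurs only once.

Two series deserve separate mention. The vertex $(\mathbf{s},\mathbf{s},\mathbf{2})$, with $s\geq3$ and $q_1=q_2=s-3$, couples a single higher-spin multiplet to linearized $\mathcal{N}=2$ supergravity. It supersymmetrizes the flat limit of the Fradkin--Vasiliev vertex. The vertex $(\mathbf{s},\mathbf{s},\mathbf{1})$, with $s\geq2$ and $q_1=q_2=s-2$, couples a pair of multiplets to the vector multiplet. The first members of both series, and all vertices $(\mathbf{s},\mathbf{s},\mathbf{s-1})$, involve only the level zero superconnections
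\begin{equation}
\cV^{++}=G_5^{++},\qquad\cA^-_\da=A^-_\da,\qquad
\cB^{--}=\tfrac12\bar\Delta\D^{--}G_5^{--}+\frac{1}{s-1}\,\bar c^-c^+G^{--}.
\end{equation}

\medskip

Our construction does not cover the remaining window $s_2=s_3\leq s_1<2s_2$, where \eqref{levels} would require $q_1=-1$. This window contains the cubic vertices of $\mathcal{N}=2$ super Yang--Mills theory and supergravity, and the superfield form of its higher-spin members remains open. We have also established consistency only at first order in the coupling, as was done for the abelian vertices, and we make no claim about a quartic completion. Natural next problems are the explicit superfield form of the deformed gauge algebra and the extension of \eqref{vertex} to AdS superspace.

\begin{thebibliography}{99}

\bibitem{BIZ1} I.~Buchbinder, E.~Ivanov and N.~Zaigraev, {\it Unconstrained off-shell superfield formulation of 4D, $\mathcal{N}=2$ supersymmetric higher spins}, JHEP \textbf{12} (2021) 016 [arXiv:2109.07639].

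\bibitem{GIOS} A.~S.~Galperin, E.~A.~Ivanov, V.~I.~Ogievetsky and E.~S.~Sokatchev, {\it Harmonic superspace}, Cambridge University Press, 2001.

\bibitem{Z1} N.~Zaigraev, {\it $\mathcal{N}=2$ higher-spin supercurrents}, arXiv:2408.00668.

\bibitem{BBvD} F.~A.~Berends, G.~J.~H.~Burgers and H.~van Dam, {\it Explicit construction of conserved currents for massless fields of arbitrary spin}, Nucl. Phys. B \textbf{271} (1986) 429.

\bibitem{Z2} N.~Zaigraev, {\it Structure of $\mathcal{N}=2$ superfield higher-spin abelian cubic interactions}, arXiv:2605.27206.

\bibitem{Z3} N.~Zaigraev, {\it Novel $\mathcal{N}=2$ higher-spin supercurrents}, arXiv:2606.05370.

\bibitem{M1} R.~R.~Metsaev, {\it Cubic interaction vertices for massive and massless higher spin fields}, arXiv:hep-th/0512342.

\bibitem{CJM} E.~Conde, E.~Joung and K.~Mkrtchyan, {\it Spinor-helicity three-point amplitudes from local cubic interactions}, arXiv:1605.07402.

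\bibitem{KZ1} M.~V.~Khabarov and Yu.~M.~Zinoviev, {\it Massless higher spin cubic vertices in flat four dimensional space}, arXiv:2005.09851.

\bibitem{Zin} Yu.~M.~Zinoviev, {\it On spin 3 interacting with gravity}, arXiv:0805.2226.

\bibitem{BLS} N.~Boulanger, S.~Leclercq and P.~Sundell, {\it On the uniqueness of minimal coupling in higher-spin gauge theory}, arXiv:0805.2764.

\bibitem{FV} E.~S.~Fradkin and M.~A.~Vasiliev, {\it On the gravitational interaction of massless higher-spin fields}, Phys. Lett. B \textbf{189} (1987) 89.

\bibitem{M2} R.~R.~Metsaev, {\it Cubic interaction vertices for $\mathcal{N}=1$ arbitrary spin massless supermultiplets in flat space}, JHEP \textbf{08} (2019) 130 [arXiv:1905.11357].

\bibitem{M3} R.~R.~Metsaev, {\it Cubic interactions for arbitrary spin $\mathcal{N}$-extended massless supermultiplets in 4d flat space}, JHEP \textbf{11} (2019) 084 [arXiv:1909.05241].

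\bibitem{KZ2} M.~V.~Khabarov and Yu.~M.~Zinoviev, {\it Cubic interaction vertices for massless higher spin supermultiplets in $d=4$}, arXiv:2012.00482.

\bibitem{BKTW} I.~L.~Buchbinder, V.~A.~Krykhtin, M.~Tsulaia and D.~Weissenbacher, {\it Cubic vertices for $\mathcal{N}=1$ supersymmetric massless higher spin fields in various dimensions}, arXiv:2103.08231.

\bibitem{BIZ2} I.~Buchbinder, E.~Ivanov and N.~Zaigraev, {\it Off-shell cubic hypermultiplet couplings to $\mathcal{N}=2$ higher spin gauge superfields}, JHEP \textbf{05} (2022) 104 [arXiv:2202.08196].

\bibitem{BIZ3} I.~Buchbinder, E.~Ivanov and N.~Zaigraev, {\it $\mathcal{N}=2$ higher spins: superfield equations of motion, the hypermultiplet supercurrents, and the component structure}, JHEP \textbf{03} (2023) 036 [arXiv:2212.14114].

\bibitem{BGK} I.~L.~Buchbinder, S.~J.~Gates and K.~Koutrolikos, {\it Conserved higher spin supercurrents for arbitrary spin massless supermultiplets and higher spin superfield cubic interactions}, JHEP \textbf{08} (2018) 055 [arXiv:1805.04413].

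\bibitem{GK} S.~J.~Gates and K.~Koutrolikos, {\it Progress on cubic interactions of arbitrary superspin supermultiplets via gauge invariant supercurrents}, Phys. Lett. B \textbf{797} (2019) 134868 [arXiv:1904.13336].

\bibitem{Z4} N.~Zaigraev, {\it On Born-Infeld-type higher-spin interactions and supersymmetry}, arXiv:2610.31652.

\bibitem{IZ} E.~Ivanov and N.~Zaigraev, {\it Off-shell invariants of linearized $4D$, $\mathcal{N}=2$ supergravity in the harmonic approach}, Phys. Rev. D \textbf{110} (2024) 066020 [arXiv:2407.08524].

\bibitem{Sok} E.~Sokatchev, {\it An action for $\mathcal{N}=4$ supersymmetric self-dual Yang--Mills theory}, arXiv:hep-th/9509099.

\bibitem{KR} S.~M.~Kuzenko and E.~S.~N.~Raptakis, {\it Extended superconformal higher-spin gauge theories in four dimensions}, JHEP \textbf{12} (2021) 210 [arXiv:2104.10416].

\bibitem{SV} P.~A.~Smirnov and M.~A.~Vasiliev, {\it Gauge-noninvariant higher-spin currents in four-dimensional Minkowski space}, Theor. Math. Phys. \textbf{181} (2014) 1509 [arXiv:1312.6638].

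\end{thebibliography}
\end{document}
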